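\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Stab{Stab}
\DeclarePairedDelimiter\gen{\langle}{\rangle}
\newcommand*\level[1]{\mathcal L_{#1}}
\newcommand*\F{\mathbf F_p}
\newcommand*\X{\mathcal X}
\usepackage[colorlinks,breaklinks]{hyperref}
\title{A short proof of the subgroup induction property for torsion GGS groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The \emph{subgroup induction property}, which goes back to Grigorchuk and Wilson, allows one to prove statements about all finitely generated subgroups of a self-similar group by passing to their sections.
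Francoeur and Leemann showed that it holds for every torsion GGS group.
Their proof combines Pervova's theorem on maximal subgroups with a length reduction for generating sets of subgroups.

We give a short, self-contained proof that uses neither.
First, by looking at orbits, we show that the deep sections of a finitely generated subgroup of any GGS group are finite or level-transitive.
Then, we show that in the torsion case every level-transitive subgroup has the whole group as a section.
\end{abstract}

\section{Introduction}
Branch groups form one of the three classes that arise in the study of just infinite groups~\cite{Gri}.
The standard examples are the first Grigorchuk group and the torsion Grigorchuk--Gupta--Sidki (GGS) groups.
The latter are infinite two-generated $p$-groups acting on the $p$-regular rooted tree, where $p$ is an odd prime.

Much of what is known about the finitely generated subgroups of these examples comes from one principle, the \emph{subgroup induction property} (Definition~\ref{def:SIP}).
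It was found by Grigorchuk and Wilson~\cite{GW} for the first Grigorchuk group, and extended by Garrido~\cite{Gar} to the Gupta--Sidki $3$-group.
It leads to subgroup separability~\cite{GW,Gar,FL}, and to descriptions of the finitely generated subgroups~\cite{FGLN} and of the weakly maximal subgroups~\cite{Lee}.
The first infinite family of examples is due to Francoeur and Leemann, and the purpose of this note is to give a simpler proof of their result.

\begin{theoremA}[{\cite[Theorem D]{FL}}]\label{thm:SIP}
If $G$ is a torsion GGS group, then $G$ has the subgroup induction property.
\end{theoremA}

We obtain it from the following equivalent statement, in which $H_v$ is the group induced by the stabiliser $\Stab_H(v)$ on the subtree below the vertex~$v$.

\begin{theoremA}\label{thm:Sections}
Let $H$ be a finitely generated subgroup of a torsion GGS group~$G$.
Then, for every vertex $v$ of sufficiently large level, $H_v$ is finite or equal to~$G$.
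\end{theoremA}

To our knowledge, the proof in~\cite{FL} is the only one in the literature.
It sorts subgroups into three types, using Pervova's theorem~\cite{Per} that the maximal subgroups of $G$ have finite index, and it relies on a dichotomy for first-level sections due to Garrido and Leemann~\cite{Gar,Lee}.
It then bounds the lengths of suitably modified Reidemeister--Schreier generators of the groups $H_v$.
The bound can grow from $M$ to $3M/2$ on one level before falling to $(3M+2)/4$ on the next, so the cases $M=1$ and $M=2$ need separate arguments and a second length function.

Our proof never constructs generators of $H_v$, and it quotes no result about GGS groups.
It consists of two independent steps.
\begin{enumerate}
\item In any GGS group, the deep sections of a finitely generated subgroup are finite or level-transitive (Proposition~\ref{prop:Alternative}).
This replaces the length reduction for generating sets.
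The point is simply that a partition of a finite set cannot be refined forever.
\item In a torsion GGS group, the deep sections of a level-transitive subgroup are equal to the whole group (Proposition~\ref{prop:Transitive}).
This replaces both Pervova's theorem and the dichotomy.
\end{enumerate}

Both steps have antecedents.
Bondarenko and W\"achter~\cite{BW} decide finiteness and level-transitivity of bounded automaton groups by following the partition of a finite set into orbits, and our first step uses the same kind of bookkeeping.
In the second step we first find the directed generator $b$ in a section, and then the whole group.
This is the plan that Pervova used for dense subgroups, see also~\cite{AKT,FT}.
In particular, Lemma~\ref{lem:Conjugate} is a version of the last part of that argument (compare~\cite[Proposition 5.4]{AKT}), and we claim no novelty for it.
To find $b$, we use a sum over germs instead of an induction on length.
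Germs are a standard tool for groups acting on rooted trees, see for example~\cite{Nek}.

\paragraph{Organisation}
Section~\ref{sec:Reminders} fixes notation and defines the subgroup induction property.
In Section~\ref{sec:GGS}, we recall the GGS groups, carry out the two steps above, and deduce Theorems~\ref{thm:SIP} and~\ref{thm:Sections}.

\section{Reminders on self-similar groups}\label{sec:Reminders}
Fix an odd prime $p$, and let $T$ be the rooted tree of finite words over the alphabet~$\F$.
The words of length $n$ form the level $\level n$, and the right-infinite words, or \emph{rays}, form the boundary $\partial T$.
A subgroup of $\Aut(T)$ is \emph{level-transitive} if it is transitive on every level.

Automorphisms act on the left.
The \emph{section} of $g\in\Aut(T)$ at a vertex $v$ is the automorphism $g|_v$ defined by $g(vw)=g(v)\,g|_v(w)$.
Sections satisfy $g|_{vw}=(g|_v)|_w$ and the chain rule
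\begin{equation}\label{eq:Chain}
(gh)|_v=g|_{h(v)}\,h|_v .
\end{equation}
The \emph{section} at $v$ of a subgroup $H\leq\Aut(T)$ is the group
\[
H_v=\{h|_v : h\in\Stab_H(v)\}.
\]
It is a quotient of a finite-index subgroup of $H$, so it is finitely generated if $H$ is.
We have $H_{vw}=(H_v)_w$ and, for $g\in\Aut(T)$,
\begin{equation}\label{eq:Conj}
(gHg^{-1})_{g(v)}=g|_v\,H_v\,(g|_v)^{-1}.
\end{equation}
A group $G\leq\Aut(T)$ is \emph{self-similar} if it contains all the sections of its elements.
In that case, by~\eqref{eq:Conj}, the sections of a subgroup $H\leq G$ at two vertices of the same $H$-orbit are conjugate in~$G$.

\begin{definition}[\cite{GW,FL}]\label{def:SIP}
A class $\X$ of subgroups of a self-similar group $G$ is \emph{inductive} if it satisfies the following conditions.
\begin{enumerate}[(A)]
\item It contains $\{1\}$ and $G$.
\item If $H\in\X$ has finite index in $L\leq G$, then $L\in\X$.
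\item If $H\leq\Stab_G(\level1)$ is finitely generated and $H_x\in\X$ for all $x\in\level1$, then $H\in\X$.
\end{enumerate}
We say that $G$ has the \emph{subgroup induction property} if each inductive class contains all the finitely generated subgroups of~$G$.
\end{definition}

\section{Subgroup induction in GGS groups}\label{sec:GGS}
\subsection{Basic facts about GGS groups}
Everything in this subsection is standard.

\begin{definition}
Let $(e_1,\dots,e_{p-1})$ be a non-zero vector over $\F$.
The associated \emph{GGS group} is the self-similar group $G=\gen{a,b}\leq\Aut(T)$, where
\[
a(xw)=(x+1)w,\qquad b(0w)=0\,b(w),\qquad b(xw)=x\,a^{e_x}(w)\ \text{ for }x\neq0 .
\]
\end{definition}

This is the definition of~\cite{FL}, with the letter $p$ written as $0$ and the indices of the vector shifted by one.
From now on, $G$ denotes a GGS group.
We put $A=\gen a$ and $B=\gen b$; both groups have order~$p$.

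The group $G$ acts on $\level1=\F$ by translations.
Hence a subgroup $H\leq G$ either fixes $\level1$ pointwise or is transitive on it, and in both cases $\Stab_H(x)=\Stab_H(\level1)$ for all $x\in\level1$.
This stabiliser has finite index in $H$ and embeds in $\prod_{x\in\level1}H_x$.
In particular, $H$ is finite if all the $H_x$ are finite.

For $y\in\F$, let $b_y=a^yba^{-y}$.
This element fixes $\level1$, and
\[
b_y|_y=b,\qquad b_y|_x=a^{e_{x-y}}\ \text{ for }x\neq y .
\]
As the defining vector is non-zero, it follows that $G_x=G$ for all $x\in\level1$, and so $G_v=G$ for all vertices~$v$.
Every $g\in G$ can be written as
\begin{equation}\label{eq:Word}
g=a^i\,b_{y_1}^{j_1}\cdots b_{y_k}^{j_k},
\end{equation}
and its section at $x\in\level1$ is then
\begin{equation}\label{eq:WordSection}
g|_x=(b_{y_1}|_x)^{j_1}\cdots(b_{y_k}|_x)^{j_k}.
\end{equation}
The $t$th factor of~\eqref{eq:WordSection} is $b^{j_t}$ if $y_t=x$, and lies in $A$ otherwise.

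\begin{lemma}\label{lem:Contracting}
For each $g\in G$, we have $g|_v\in A\cup B$ for all vertices $v$ of sufficiently large level.
\end{lemma}
\begin{proof}
This holds for $a$ and $b$, so it is enough to check that it passes to products.
If it holds for $g$ and $h$, then by~\eqref{eq:Chain} all deep sections of $gh$ lie in $AB\cup BA$.
The first-level sections of an element of $AB\cup BA$ are sections of an element of $B$, and so they lie in $A\cup B$.
\end{proof}

\subsection{Sections of finitely generated subgroups}
The first step does not require $G$ to be torsion.

\begin{proposition}\label{prop:Alternative}
Let $H\leq G$ be finitely generated.
Then, for every vertex $v$ of sufficiently large level, $H_v$ is finite or level-transitive.
\end{proposition}
\begin{proof}
Let $S=S^{-1}$ be a finite generating set of $H$.
By Lemma~\ref{lem:Contracting}, there is $m$ such that $s|_u\in A\cup B$ for all $s\in S$ and all vertices $u$ of level at least~$m$.
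Call such a vertex $u$ \emph{marked} if $s|_u\notin A$ for some $s\in S$.
By the definition of $a$ and $b$, a child $uy$ of $u$ is marked if and only if $u$ is marked and $y=0$.
Thus $u\mapsto u0$ identifies the marked vertices of one level with those of the next.

On each level, partition the marked vertices according to their $H$-orbits.
If $u0$ and $u'0$ lie in the same orbit, then so do $u$ and $u'$.
We therefore have a sequence of finer and finer partitions of one finite set, and it must stabilise.
So there is $n\geq m$ with the following property:
\begin{itemize}
\item[$(*)$] if two marked vertices $u,u'$ of level at least $n$ lie in the same $H$-orbit, then so do $u0$ and $u'0$.
\end{itemize}

Let $v$ have level at least $n$.
We claim that if $H_v$ fixes $\level1$, then $H_v$ is finite.
Take $x\in\level1$, and let $O$ be the $H$-orbit of $vx$.
Every element of $H$ that fixes $v$ also fixes $vx$, so distinct vertices of $O$ have distinct parents.

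If $O$ contains no marked vertex, then $s|_w\in A$ for all $s\in S$ and $w\in O$.
By~\eqref{eq:Chain}, we get $H_{vx}\leq A$.

Otherwise, $O$ contains a vertex $u0$ with $u$ marked.
Consider any vertex $w=u'y$ of $O$ and any $s\in S$.
If $u'$ is not marked, then $s|_w=1$.
If $u'$ is marked, then $u'0\in O$ by~$(*)$.
This forces $y=0$, and hence $s|_w\in B$.
By~\eqref{eq:Chain}, we get $H_{vx}\leq B$.

Thus all the $H_{vx}$ are finite, which proves the claim.

Suppose now that $H_v$ is infinite.
By the claim, it is transitive on $\level1$.
The groups $H_{vx}$ with $x\in\level1$ are then conjugate to each other, so they are all infinite.
By induction, $H_{vw}$ is transitive on $\level1$ for every word $w$.
In other words, the stabiliser in $H_v$ of any vertex is transitive on the children of that vertex, and so $H_v$ is level-transitive.
\end{proof}

\subsection{Sections of level-transitive subgroups}
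In this subsection, we assume that $G$ is torsion.
We begin by finding the generator $b$ in a section.

\begin{lemma}\label{lem:FindB}
If $H\leq G$ is transitive on $\level2$, then $b\in H_v$ for some vertex~$v$.
\end{lemma}
\begin{proof}
For $g\in G$ and $\xi\in\partial T$, define $\beta(g,\xi)\in\F$ by requiring that
\[
g|_w=b^{\beta(g,\xi)}\quad\text{for all sufficiently long prefixes $w$ of $\xi$.}
\]
For $g\in\{a,b\}$, this number exists and is $0$, except that $\beta(b,000\cdots)=1$.
By~\eqref{eq:Chain}, it therefore exists for every $g$, vanishes for all but finitely many $\xi$, and satisfies
\begin{equation}\label{eq:Cocycle}
\beta(gh,\xi)=\beta(g,h(\xi))+\beta(h,\xi).
\end{equation}
Hence $\beta(g)=\sum_{\xi\in\partial T}\beta(g,\xi)$ defines a homomorphism $G\to\F$, with $\beta(a)=0$ and $\beta(b)=1$.

Choose $h\in H$ with $h(00)=01$.
It fixes $0$, and hence all of $\level1$.
Write $h$ as in~\eqref{eq:Word}, and let $n_y\in\F$ be the sum of the exponents of $b_y$.
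By~\eqref{eq:WordSection}, the section $h|_0$ translates $\level1$ by $\sum_{y\neq0}e_{-y}n_y$.
Since it sends $0$ to $1$, some $n_y$ is non-zero.
By~\eqref{eq:WordSection} again, the element $g=h|_y$ of $H_y$ satisfies $\beta(g)=n_y\neq0$.

As $g$ has finite order, its orbits on $\partial T$ are finite.
The sum of $\beta(g,\cdot)$ over one of them must be non-zero.
Let $\xi$ be a point of this orbit, and let $r$ be its size.
Then $g^r$ fixes $\xi$, and by~\eqref{eq:Cocycle},
\[
\beta(g^r,\xi)=\sum_{i=0}^{r-1}\beta(g,g^i(\xi))\neq0 .
\]
For a long prefix $w$ of $\xi$, the element $g^r\in H_y$ thus fixes $w$, and its section at $w$ generates $B$.
Hence $b\in H_{yw}$.
\end{proof}

The next lemma is a special case of Vovkivsky's torsion criterion~\cite{Vov}.

\begin{lemma}\label{lem:TwoEntries}
At least two of $e_1,\dots,e_{p-1}$ are non-zero.
\end{lemma}
\begin{proof}
Suppose that $e_x$ is the only non-zero entry, and let $g=a^{e_x}b$.
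Then $g$ permutes $\level1$ cyclically, so its order $q$ is divisible by $p$.
By~\eqref{eq:Chain}, we have $g^p|_0=a^{e_1+\dots+e_{p-1}}b=g$.
This gives $g^{q/p}=g^q|_0=1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:Conjugate}
If $H\leq G$ contains $a$ and $gbg^{-1}$ for some $g\in G$, then $H_v=G$ for some vertex~$v$.
\end{lemma}
\begin{proof}
Write $g$ as in~\eqref{eq:Word}.
We argue by induction on $k$, for all subgroups $H$ at once.
Since $a\in H$, we may assume that $i=0$.
If all the $y_t$ are $0$, which includes the case $k=0$, then $gbg^{-1}=b$ and $H=G$.

Otherwise, pick $t$ with $y_t\neq0$.
By Lemma~\ref{lem:TwoEntries}, there is $x\notin\{0,y_t\}$ with $e_x\neq0$.
Since $a^x\in H$, equation~\eqref{eq:Conj} gives $H_0=H_x$.
This group contains the sections of $gbg^{-1}$ at $0$ and at $x$, which are
\[
g|_0\,b\,(g|_0)^{-1}\qquad\text{and}\qquad g|_x\,a^{e_x}\,(g|_x)^{-1}.
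\]
So $K=(g|_x)^{-1}H_0\,g|_x$ contains $a$ and $fbf^{-1}$, where $f=(g|_x)^{-1}g|_0$.
By~\eqref{eq:WordSection}, and because $y_t\notin\{0,x\}$, the element $f$ is a product of powers of $a$ and of at most $k-1$ powers of $b$.
Collecting the powers of $a$ on the left, we obtain an expression~\eqref{eq:Word} for $f$ with a smaller value of $k$.
By induction, some section of $K$ is equal to $G$.
By~\eqref{eq:Conj}, the same holds for $H_0$, and hence for~$H$.
\end{proof}

\begin{proposition}\label{prop:Transitive}
If $H\leq G$ is level-transitive, then $H_v=G$ for every vertex $v$ of sufficiently large level.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:FindB}, we have $b\in H_u$ for some $u$.
Choose $x\neq0$ with $e_x\neq0$.
Then $b\in H_{u0}$ and $a\in H_{ux}$.
As $H$ is level-transitive, its sections on any one level are conjugate in $G$.
So $H_{ux}$ contains $a$ and a $G$-conjugate of $b$, and Lemma~\ref{lem:Conjugate} yields a vertex $v$ with $H_v=G$.
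By conjugacy, the same equality holds on the whole level of $v$.
It then holds on all deeper levels, since $G_w=G$ for every~$w$.
\end{proof}

\subsection{Proof of the main theorems}
It remains to put the two steps together.

\begin{proof}[Proof of Theorem~\ref{thm:Sections}]
By Proposition~\ref{prop:Alternative}, there is a level on which each of the finitely many sections of $H$ is finite or level-transitive.
The finite ones have only finite sections.
By Proposition~\ref{prop:Transitive}, all sufficiently deep sections of the others are equal to~$G$.
\end{proof}

The last deduction is formal, and is the same as in~\cite{FL}.

\begin{proof}[Proof of Theorem~\ref{thm:SIP}]
Let $\X$ be an inductive class, and let $H\leq G$ be finitely generated.
By (A) and (B), the class $\X$ contains $G$ and all finite subgroups.
By Theorem~\ref{thm:Sections}, it therefore contains $H_v$ for all $v$ on some level.

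Suppose that $u$ is a vertex with $H_{ux}\in\X$ for all $x\in\level1$.
The group $\Stab_{H_u}(\level1)$ has finite index in $H_u$, so it is finitely generated, and its first-level sections are the $H_{ux}$.
It belongs to $\X$ by (C), and so $H_u\in\X$ by (B).
Going up to the root one level at a time, we conclude that $H\in\X$.
\end{proof}

\begin{remark}
In any GGS group $G$, the subgroups whose deep sections are all finite or equal to $G$ form an inductive class.
So Theorem~\ref{thm:SIP} in turn implies Theorem~\ref{thm:Sections}.
Since $G$ is not cyclic, this class contains no infinite cyclic group.
We thus also recover the converse noted in~\cite{FL}: a GGS group with the subgroup induction property is torsion.
\end{remark}

\begin{remark}
By~\cite[Theorem A]{FL}, a finitely generated branch $p$-group with the subgroup induction property has no maximal subgroup of infinite index.
For torsion GGS groups, this conclusion is Pervova's theorem, which was an ingredient of the original proof of Theorem~\ref{thm:SIP}.
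With the proof given here, it becomes a consequence.
\end{remark}

\end{document}
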